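\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{^{\top}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Al}{A^{(l)}}
\newcommand{\Sl}{S^{(l)}}
\newcommand{\Nl}{N^{(l)}}
\newcommand{\Rl}{R^{(l)}}
\newcommand{\Uh}{\widehat U}
\newcommand{\Up}{U_{\perp}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\SVD}{SVD}

\title{A Short Proof of the Optimal Error Bound for Estimating Common Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When several noisy symmetric matrices have low-rank means with the same column space, that space can be estimated by projected gradient descent from a spectral starting point. \citet{agterberg} proved that the iterates converge geometrically to an error that is minimax optimal for bounded condition number. We give a short proof of this theorem, under weaker conditions on the rank and the condition number. The algorithm sees the data only through one linear map on matrices. A single scalar tail bound for this map controls the initialization and the gradient noise at every subspace simultaneously, and the projection step never increases the error. The theorem then follows from a one-line recursion. As a by-product we also reprove the asymptotic normality of the $\sin\Theta$ loss and the validity of the plug-in confidence interval, without an incoherence assumption.
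\end{abstract}

\tableofcontents

\section{Introduction}
A collection of networks or other symmetric data matrices can reveal shared structure that is too weak to be seen in any one of them. The \emph{common subspace model} of \citet{arroyo} describes this situation, and we work with the subgaussian version studied by \citet{agterberg}. The data are symmetric $n\times n$ matrices
\[
 \Al=\Sl+\Nl,\qquad \Sl=U\Rl U\T,\qquad l=1,\dots,L,
\]
where $U\in\R^{n\times r}$ has orthonormal columns and each $\Rl$ is symmetric. The noise entries $\Nl_{ij}$, for $i\le j$ and $l\le L$, are independent and centered. Their variance is $\sigma^2$ if $i=j$ and $\sigma^2/2$ otherwise, and their subgaussian norms satisfy $\|\Nl_{ij}\|_{\psi_2}\le c_\psi\sigma$. The target is the column space of $U$. Signal strength and conditioning are measured by
\[
 M:=\frac1L\sum_l(\Rl)^2,\qquad \lambda^2:=\lambda_{\min}(M),\qquad
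 \lmax:=\max_l\|\Rl\|,\qquad \kappa:=\lmax/\lambda\ge1 .
\]

\subsection{Main Contributions}
We give a simpler proof of the main theorem of \citet{agterberg}, Theorem~2 of that paper, which bounds the error of every iterate of projected gradient descent. The bound involves the two rates
\[
 a:=\frac{\sigma\kappa\sqrt{nr}}{\lambda\sqrt L},\qquad
 b:=\frac{\sigma^2n\sqrt r}{\lambda^2\sqrt L}.
\]

\begin{theorem}[Informal Summary]
If $a$ and $b$ are below a small constant and $\lmax\ge\sigma\sqrt r$, then the spectral initialization has error $O(a+b)$, and gradient descent removes the term $b$ at a geometric rate. Under a stronger signal, the squared error is asymptotically Gaussian, with a mean and variance that can be estimated from the data.
\end{theorem}

The original proof expands the gradient around the true subspace and estimates the resulting linear and quadratic noise terms one at a time. This requires a four-part good event, decoupling inequalities for $U$-statistics, and a separate perturbation analysis of the projection step. Two observations let us omit all of this.
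\begin{itemize}
 \item In Frobenius norm, the gradient noise has the required size $O(\lambda^2a)$ \emph{uniformly over all subspaces}, so there is no need to expand around $U$. The tail bound that shows this also handles the initialization.
 \item The gradient is orthogonal to the current iterate. Hence the matrix to be projected has all singular values at least one, and normalizing it cannot increase the error.
\end{itemize}
The whole proof is in Appendix~\ref{app:main}. Its only outside ingredients are the Hoeffding and Hanson--Wright inequalities and the volume bound for nets.

The same estimates give short proofs of the limit theorem and the confidence interval of \citet[Theorems~5 and~7]{agterberg}, so we cover both achievability statements in that paper's informal overview. Its lower bounds are separate results, which we neither use nor reprove.

\subsection{Paper Organization}
Section~\ref{sec:alg} rewrites the algorithm in the form we analyze. Section~\ref{sec:est} states the main theorem and compares it with the original, and Section~\ref{sec:inf} gives the consequences for inference. Section~\ref{sec:related} records the sources of the ideas, and Section~\ref{sec:disc} concludes. The proofs are in the two appendices, the first of which does not depend on the second.

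\subsection{Notation}
The spectral norm, Frobenius norm and trace inner product are $\|\cdot\|$, $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle$, and $\preceq$ is the positive semidefinite order. The columns of $\SVD_r(X)$ are $r$ leading left singular vectors of $X$. The columns of $\Up$ complete those of $U$ to an orthonormal basis. For orthonormal $V\in\R^{n\times r}$ we abbreviate
\[
 d(V):=\|\sin\Theta(V,U)\|_F=\|\Up\T V\|_F,\qquad\text{so that}\qquad
 d(V)^2=r-\|U\T V\|_F^2=\tfrac12\|VV\T-UU\T\|_F^2 .
\]
Unless stated otherwise, constants, including those hidden in $\lesssim$ and $O(\cdot)$, depend only on $c_\psi$. We write $x\ll y$ when $x/y\to0$ as $n\to\infty$.

\section{Projected Gradient Descent in Operator Form}\label{sec:alg}
Algorithm~1 of \citet{agterberg} starts from $\Uh_0=\SVD_r\big(\sum_l(\Al)^2\big)$. With stepsize $\eta$, it repeats
\[
 \widehat R_t^{(l)}=\Uh_t\T\Al\Uh_t,\qquad
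 \Uh_{t+1}=\SVD_r\Big(\Uh_t-\frac\eta L\sum_l\big(\Uh_t\widehat R^{(l)}_t\Uh_t\T-\Al\big)\Uh_t\widehat R^{(l)}_t\Big).
\]
Define three linear maps on $\R^{n\times n}$ by
\[
 \Phi(Q):=\frac1L\sum_l\Al Q\Al,\qquad
 \Phi_S(Q):=\frac1L\sum_l\Sl Q\Sl,\qquad
 \Delta:=\Phi-\E\Phi .
\]
Since $\E\Nl_{ij}\Nl_{km}=\frac{\sigma^2}2(\delta_{ik}\delta_{jm}+\delta_{im}\delta_{jk})$, we have
\begin{equation}\label{eq:mean}
 \Phi(Q)=\Phi_S(Q)+\frac{\sigma^2}{2}\big(Q\T+\tr(Q)I\big)+\Delta(Q).
\end{equation}
In this notation $\Uh_0=\SVD_r(\Phi(I))$. One iteration sends $V$ to $\SVD_r(V+\eta\Gamma)$, where, with $P=VV\T$,
\begin{equation}\label{eq:grad}
 \Gamma:=(I-P)\Phi(P)V=(I-P)\big(\Phi_S(P)+\Delta(P)\big)V .
\end{equation}
The middle term of \eqref{eq:mean} has dropped out because $(I-P)(P+rI)V=0$.

\section{Estimation Upper Bound}\label{sec:est}

\begin{theorem}[Error of the Iterates]\label{thm:main}
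There are constants $C_0,C_1\ge1$ with the following property. Suppose that
\begin{equation}\label{eq:snr}
 \lambda/\sigma\ge C_0\max\Big\{\kappa\sqrt{\frac{nr}L},\ r^{1/4}\frac{\sqrt n}{L^{1/4}}\Big\},
 \qquad \lmax\ge\sigma\sqrt r,
\end{equation}
and that $0<\eta\le1/\lmax^2$. Then with probability at least $1-e^{-n}$, simultaneously for all $t\ge0$,
\begin{equation}\label{eq:main}
 \|\sin\Theta(\Uh_t,U)\|_F\le C_1\frac{\sigma\kappa\sqrt{nr}}{\lambda\sqrt L}
 +\Big(1-\frac{\eta\lambda^2}2\Big)^tC_1\frac{\sigma^2n\sqrt r}{\lambda^2\sqrt L}.
\end{equation}
In particular, the error is at most $2C_1a$ once $t\ge\frac{2}{\eta\lambda^2}\log\frac1{C_1a}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

This contains Theorem~2 of \citet{agterberg}. The hypotheses of that theorem include $L\le n^2$,
\[
 \lambda/\sigma\ge C_0\max\Big\{\kappa\sqrt r\sqrt{\frac{nr}L},\ \kappa^3\sqrt{\frac{nr}L},\
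 \kappa r^{1/4}\frac{\sqrt n}{L^{1/4}},\ r\frac{\sqrt n}{L^{1/4}}\Big\},
 \qquad c_\eta'<\eta\lmax^2<c_\eta<1,
\]
and its conclusion is \eqref{eq:main} with contraction factor $1-c'_\eta/(8\kappa^2)$. The second and third entries of this maximum dominate the two entries in \eqref{eq:snr}. The fourth entry and $L\le n^2$ give $\lmax\ge\lambda\ge\sigma r$. Thus \eqref{eq:snr} holds. Moreover $\eta\lambda^2>c_\eta'/\kappa^2$, so our contraction factor is smaller. The further hypotheses $r\le L$ and $\log L\le cnr$ made there are not needed.

The iteration count is written there as $O(\log\frac1{C_1a})$. It is read off from the contraction factor, so the implicit constant is proportional to $\kappa^2/c_\eta'$. Ours is at most $2\kappa^2/c'_\eta$.

\begin{remark}[Outline of the Proof]
Two deterministic computations give
\[
 d(\Uh_0)\le\frac{2\sqrt r\,\|\Delta(I)\|}{\lambda^2},\qquad
 d(\Uh_{t+1})\le\Big(1-\frac{\eta\lambda^2}2\Big)d(\Uh_t)+\eta\sup_{V\T V=I}\|\Delta(VV\T)V\|_F,
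\]
the second whenever $d(\Uh_t)\le1/2$. Bounding a Frobenius norm at even one fixed $V$ takes a union bound over $e^{O(nr)}$ test matrices. Letting $V$ vary adds only $O(nr)$ parameters, so uniformity costs a constant factor. The dependence between the iterates and the noise therefore plays no role.
\end{remark}

\section{Consequences for Inference}\label{sec:inf}
Here we consider a sequence of models with $n\to\infty$ and $c_\psi$ fixed. Put
\[
 \Sigma:=\Big(\sum_l(\Rl)^2\Big)^{-1},\qquad
 \mu:=\frac{\sigma^2n}2\tr\Sigma,\qquad \nu:=\sigma^2\sqrt{n/2}\,\|\Sigma\|_F .
\]

\begin{theorem}[Gaussian Limit of the Loss]\label{thm:clt}
Suppose that
\begin{equation}\label{eq:inf}
 \lambda/\sigma\gg\frac{\kappa^3r^{3/2}n}{\sqrt L},\qquad \kappa^4\ll L\lesssim n,\qquad r^3\ll n,
\end{equation}
that $0<\eta\le1/\lmax^2$, and that $t\ge\frac4{\eta\lambda^2}\log\frac1a$. Then
\[
 \frac{\|\sin\Theta(\Uh_t,U)\|_F^2-\mu}{\nu}\xrightarrow{d}\mathcal N(0,1).
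\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:clt}.
\end{proof}

The hypotheses of \citet[Theorem~5]{agterberg} imply these, with the stepsize-dependent constant there taken to be $C_\eta=2/(\eta\lambda^2)$. That theorem also requires the rows of $U$ to be small, which we do not.

\subsection{Plug-in Confidence Intervals}
Define $\widehat\mu$ and $\widehat\nu$ by replacing $\Rl$ with $\widehat R^{(l)}_t$ in $\mu$ and $\nu$. Fix $\alpha\in(0,1)$, and let $z_{\alpha/2}$ be the upper $\alpha/2$ point of $\mathcal N(0,1)$.

\begin{theorem}[Coverage and Length]\label{thm:ci}
Along every sequence satisfying the hypotheses of Theorem~\ref{thm:clt}, the interval $\widehat\mu\pm z_{\alpha/2}\widehat\nu$ contains $\|\sin\Theta(\Uh_t,U)\|_F^2$ with probability tending to $1-\alpha$. For large $n$, with probability at least $1-e^{-n}$, we have $\widehat\nu\lesssim\sigma^2\sqrt{nr}/(\lambda^2L)$.
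\end{theorem}
\begin{proof}
See Appendix~\ref{app:ci}.
\end{proof}

\section{Related Work}\label{sec:related}
The closest work is \citet{agterberg}. Apart from the weaker hypotheses, our theorems are due to that paper, and we know of no other proof of them. We also keep several of its ideas, and prove each where it is used: the mean formula \eqref{eq:mean}, tracking $\Up\T\Uh_t$, the curvature estimate of its Lemma~5, and the leading term $G$ in Appendix~\ref{app:inf}. Hanson--Wright is applied to a Kronecker product in its Lemma~8, to bound a Hessian in the inference argument. We use the same device with only a spectral norm constraint on one factor, which makes it sufficient for the entire estimation theorem. The least squares criterion was studied for multilayer networks by \citet{paul}, and a sum of squares spectral method by \citet{lei}.

Combining a noiseless contraction with a uniform deviation bound is a familiar strategy; see \citet{bwy}. For low-rank tensors, \citet{luo} and \citet{han} bound the error of other iterative algorithms by suprema of the noise over low-rank test objects. That a tangent step has singular values at least one is standard in manifold optimization, and \citet[Lemma~1]{li} use it to show that the polar retraction is nonexpansive. Our initialization lemma is a case of the Davis--Kahan variant of \citet{yws}, and we prove it by the variational argument of \citet{vu}.

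Gaussian limits for the $\sin\Theta$ loss are known in matrix denoising \citep{xia} and principal component analysis \citep{hu}. In our inference argument, the coordinates are the classical ones of invariant subspace perturbation theory \citep{stewart}. The limit theorem for quadratic forms is of the type proved by \citet{dejong}, and we obtain it by Lindeberg replacement, as in \citet{rotar} and \citet{moo}. Recent work on shared subspaces in other models includes \citet{cai}, \citet{song} and \citet{xie}.

\section{Discussion}\label{sec:disc}
The first condition in \eqref{eq:snr} says exactly that the bound \eqref{eq:main} is small at $t=0$. The original proof needs $a+b\lesssim\kappa^{-2}$ to control the projection step, and this requirement has disappeared. Two questions remain outside our argument.
\begin{itemize}
 \item \textbf{Dependence on $\kappa$.} We have not tried to remove $\kappa$ from the rate $a$ itself.
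 \item \textbf{Unequal variances.} Lemma~\ref{lem:noise} below uses only independence and the subgaussian bound. Equal variances enter through \eqref{eq:mean}, so heteroskedastic noise would add a bias that must be corrected or bounded.
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
We use one probabilistic lemma and two deterministic ones. They are proved in Sections~\ref{app:noise}--\ref{app:step}.

\begin{lemma}\label{lem:noise}
Let the signals $\Sl$ be any symmetric matrices with $\|\Sl\|\le\lmax$, where $\lmax=0$ is allowed. With probability at least $1-e^{-n}$, for all $X,Y,Z\in\R^{n\times r}$,
\begin{align*}
 \|\Delta(I)\|&\lesssim\sigma\big(\lmax+\sigma\sqrt n\big)\sqrt{n/L},\\
 \|\Delta(XY\T)Z\|_F&\lesssim\sigma\big(\lmax+\sigma\sqrt r+\sigma\sqrt{nr/L}\big)\sqrt{nr/L}\;\|X\|\,\|Y\|\,\|Z\|.
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:init}
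The initialization satisfies $d(\Uh_0)\le2\sqrt r\,\|\Delta(I)\|/\lambda^2$.
\end{lemma}

\begin{lemma}\label{lem:step}
If $d(V)\le1/2$ and $0<\eta\le1/\lmax^2$, then the next iterate $V'=\SVD_r(V+\eta\Gamma)$ satisfies
\[
 d(V')\le(1-\eta\lambda^2/2)\,d(V)+\eta\|\Delta(VV\T)V\|_F .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:snr} and $C_0\ge1$, both $\sigma\sqrt r$ and $\sigma\sqrt{nr/L}$ are at most $\lmax$. Also $\sigma\lmax\sqrt{nr/L}=\lambda^2a$. Hence there is a constant $C_1\ge1$, independent of $C_0$, such that on the event of Lemma~\ref{lem:noise},
\begin{equation}\label{eq:good}
 2\sqrt r\,\|\Delta(I)\|\le C_1\lambda^2(a+b),\qquad
 \|\Delta(XY\T)Z\|_F\le\tfrac12C_1\lambda^2a\,\|X\|\,\|Y\|\,\|Z\|.
\end{equation}
Take $C_0=4C_1$. Then \eqref{eq:snr} gives $a\le C_0^{-1}$ and $b\le C_0^{-2}$, so $C_1(a+b)\le1/2$.

Put $\rho=1-\eta\lambda^2/2$. The claim $d(\Uh_t)\le C_1(a+\rho^tb)$ holds at $t=0$ by Lemma~\ref{lem:init}. If it holds at time $t$, then $d(\Uh_t)\le1/2$, and Lemma~\ref{lem:step} gives
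\[
 d(\Uh_{t+1})\le\rho\,C_1(a+\rho^tb)+(1-\rho)C_1a=C_1(a+\rho^{t+1}b).
\]
This proves \eqref{eq:main}. The last assertion follows from $\rho^tC_1b\le e^{-t\eta\lambda^2/2}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:noise}}\label{app:noise}
Let $\xi$ be a vector of independent centered variables with $\psi_2$ norms at most $c_\psi\sigma$. The Hoeffding and Hanson--Wright inequalities \citep[Theorems~2.6.3 and~6.2.1]{vershynin} state that for a fixed vector $w$, a fixed square matrix $D$ and $u>0$, each of the bounds
\begin{equation}\label{eq:hw}
 |w\T\xi|\lesssim\sigma\|w\|\sqrt u,\qquad
 |\xi\T D\xi-\E\,\xi\T D\xi|\lesssim\sigma^2\big(\|D\|_F\sqrt u+\|D\|u\big)
\end{equation}
holds with probability at least $1-2e^{-u}$. The vector $v$ stacking $\vect N^{(1)},\dots,\vect N^{(L)}$ equals $J\xi$, where $\xi$ lists the entries on and above the diagonals and $\|J\|\le\sqrt2$. Applying \eqref{eq:hw} to $J\T w$ and $J\T DJ$ shows that it also holds with $v$ in place of $\xi$.

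\medskip\noindent\textbf{Step 1: A scalar bound.}
Fix $B,Q\in\R^{n\times n}$ with $\|B\|_F\le1$ and $\|Q\|\le1$. Then
\[
 \langle B,\Phi(Q)-\Phi_S(Q)\rangle
 =\frac1L\sum_l\big\langle Q\T\Sl B+B\Sl Q\T,\Nl\big\rangle+\frac1L\sum_l\big\langle\Nl,B\T\Nl Q\big\rangle
 =w\T v+v\T Dv,
\]
where $\|w\|\le2\lmax/\sqrt L$ and $D=L^{-1}I_L\otimes Q\T\otimes B\T$. Both norms are multiplicative under Kronecker products, so $\|D\|\le1/L$ and $\|D\|_F\le\|Q\|_F/\sqrt L$. Subtract the mean and apply \eqref{eq:hw}. With probability at least $1-4e^{-u}$,
\begin{equation}\label{eq:scalar}
 |\langle B,\Delta(Q)\rangle|\lesssim\sigma\big(\lmax+\sigma\|Q\|_F+\sigma\sqrt{u/L}\big)\sqrt{u/L}.
\end{equation}

\medskip\noindent\textbf{Step 2: Nets.}
By comparison of volumes, the unit ball of any $m$-dimensional normed space contains a $1/8$-net with at most $17^m$ points. Let $s$ be the supremum of a $k$-linear form over a product of unit balls, where $k\le4$. Moving the arguments into their nets one at a time changes the value by at most $ks/8\le s/2$. So $s$ is at most twice the maximum over the nets. We apply this to two forms.
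\begin{itemize}
 \item The form $\langle xy\T,\Delta(I)\rangle$, with $\|x\|,\|y\|\le1$, has supremum $\|\Delta(I)\|$. Use \eqref{eq:scalar} with $\|Q\|_F=\sqrt n$ and $u=15n$ at each of at most $17^{2n}$ net points.
 \item The form $\langle WZ\T,\Delta(XY\T)\rangle$, with $W,X,Y,Z\in\R^{n\times r}$, $\|W\|_F\le1$ and $\|X\|,\|Y\|,\|Z\|\le1$, has supremum over $W$ equal to $\|\Delta(XY\T)Z\|_F$. Here $\|WZ\T\|_F\le1$, $\|XY\T\|\le1$ and $\|XY\T\|_F\le\sqrt r$. Use \eqref{eq:scalar} with $u=15nr$ at each of at most $17^{4nr}$ net points.
\end{itemize}
This gives the two assertions. Since $17^4<e^{11.5}$, the total failure probability is at most $8e^{-3.5n}\le e^{-n}$. \qed

\subsection{Proof of Lemma~\ref{lem:init}}
Write $P=\Uh_0\Uh_0\T$, $K=U\T\Uh_0$ and $d=d(\Uh_0)$. Since $\Phi(I)\succeq0$, the projection $P$ maximizes $\langle\Phi(I),\cdot\rangle$ among orthogonal projections of rank $r$. By \eqref{eq:mean}, $\Phi(I)$ is $UMU\T+\Delta(I)$ plus a multiple of $I$, and $\langle I,P-UU\T\rangle=0$. Therefore
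\[
 \lambda^2d^2\le\langle M,I-KK\T\rangle=\langle UMU\T,UU\T-P\rangle
 \le\langle\Delta(I),P-UU\T\rangle\le2\sqrt r\,\|\Delta(I)\|\,d .
\]
The first inequality holds because $I-KK\T\succeq0$ has trace $d^2$. The last holds because $P-UU\T$ has rank at most $2r$ and Frobenius norm $\sqrt2\,d$. \qed

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}
Put $V_+=V+\eta\Gamma$. Since $V\T\Gamma=0$, we have $V_+\T V_+=I+\eta^2\Gamma\T\Gamma\succeq I$. Thus $V'$ is $V_+$ multiplied on the right by a matrix of norm at most one, and $d(V')\le\|\Up\T V_+\|_F$. Since $\Up\T\Phi_S(P)=0$, equation \eqref{eq:grad} gives
\begin{equation}\label{eq:step}
 \Up\T V_+=\Up\T V(I-\eta H)+\eta\,\Up\T(I-P)\Delta(P)V,\qquad H:=V\T\Phi_S(P)V .
\end{equation}
The squared singular values of the square matrix $K=U\T V$ lie in $[1-d(V)^2,1]\subset[3/4,1]$. Hence
\[
 \lmax^2I\succeq H=\frac1L\sum_lK\T\Rl KK\T\Rl K\succeq\frac34K\T MK\succeq\frac9{16}\lambda^2I .
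\]
So $\|I-\eta H\|\le1-\eta\lambda^2/2$, and taking Frobenius norms in \eqref{eq:step} finishes the proof. \qed

\section{Proofs for Inference}\label{app:inf}
Throughout, the hypotheses of Theorem~\ref{thm:clt} hold, $n$ is large, and constants may also depend on the constant in $L\lesssim n$. From \eqref{eq:inf},
\begin{equation}\label{eq:small}
 \kappa^2r\sqrt n\,a\to0,\qquad
 b=\frac{a^2}{\kappa^2}\sqrt{\frac Lr}\to0,\qquad
 \frac{\sigma^2r}{\lambda^2}=\frac{a^2L}{\kappa^2n}\lesssim a^2 .
\end{equation}
In particular, Theorem~\ref{thm:main} applies and $\lmax^2a\le\lambda^2$. We write $O(\cdot)$ and $O_F(\cdot)$ for matrices bounded in spectral and Frobenius norm respectively.

\begin{lemma}\label{lem:expansion}
Let $G:=\sum_l\Up\T\Nl U\Rl\Sigma$. With probability at least $1-2e^{-n}$, we have $\big|d(\Uh_t)^2-\|G\|_F^2\big|\lesssim a^3$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:expansion}}
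\textbf{Step 1: The noise at $U$.}
Let $\Delta_0$ be the map $\Delta$ formed from the same noise and zero signal. We work on the event of Lemma~\ref{lem:noise} for both $\Delta$ and $\Delta_0$. As $L\lesssim n$, that lemma gives $\|\Delta_0(UU\T)U\|_F\lesssim\sigma^2nr/L\le\lambda^2a^2$. Therefore
\begin{equation}\label{eq:truth}
 \Up\T\Delta(UU\T)U=GM+\Up\T\Delta_0(UU\T)U=GM+O_F(\lambda^2a^2).
\end{equation}
Together with \eqref{eq:good}, this shows $\|G\|_F\lesssim a$.

\medskip\noindent\textbf{Step 2: Linearizing one iteration.}
Let $d=d(V)\le2C_1a$. The matrix $T=\Up\T V(U\T V)^{-1}$ depends only on the column space of $V$, and so does the column space of $V_+=V+\eta\Gamma$. We may thus rotate $V$ so that $K=U\T V\succeq0$. Then
\[
 \|K-I\|\le d^2,\qquad\|V-U\|\le2d,\qquad\|T\|_F\lesssim a .
\]
Since $\|(I-P)U\|\le d$, equations \eqref{eq:grad} and \eqref{eq:good} give $\|\Gamma\|\lesssim\lmax^2a$ and $\|U\T\Gamma\|\le d\|\Gamma\|$. Hence $U\T V_+=I+O(a^2)$.

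The matrix $\Pi=\Up\T-TU\T$ satisfies $\Pi V=0$, so the value $T'$ of $T$ at the next iterate obeys
\[
 T'-T=\Pi V_+(U\T V_+)^{-1}=\eta\,\Pi\big(\Phi_S(P)+\Delta(P)\big)V\,\big(I+O(a^2)\big).
\]
The two terms are
\begin{align*}
 \Pi\,\Phi_S(P)V&=-T\cdot\frac1L\sum_l\Rl K^2\Rl K=-TM+O_F(\lmax^2a^3),\\
 \Pi\,\Delta(VV\T)V&=\Up\T\Delta(UU\T)U+O_F(\lambda^2a^2).
\end{align*}
For the second line, replace $\Pi$ by $\Up\T$ and then each of the three copies of $V$ by $U$, bounding each change by \eqref{eq:good}. Using \eqref{eq:truth} and $\lmax^2a\le\lambda^2$, we conclude that
\[
 T'-G=(T-G)(I-\eta M)+O_F(\eta\lambda^2a^2).
\]

\medskip\noindent\textbf{Step 3: Iterating.}
By Theorem~\ref{thm:main}, Step~2 applies at all times from $t_0=\lceil\frac2{\eta\lambda^2}\log\frac1a\rceil$ on. We have $\|I-\eta M\|\le1-\eta\lambda^2$ and $t-t_0\ge\frac1{\eta\lambda^2}\log\frac1a$. So at time $t$,
\[
 \|T-G\|_F\lesssim(1-\eta\lambda^2)^{t-t_0}a+a^2\lesssim a^2 .
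\]
Thus $d(\Uh_t)=\|TK\|_F=\|G\|_F+O(a^2)$, and squaring gives the claim. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}\label{app:clt}
Since $\|\Sigma\|=1/(L\lambda^2)$, we have $\nu\ge a^2/(\kappa^2r\sqrt{2n})$, so $a^3\ll\nu$ by \eqref{eq:small}. By Lemma~\ref{lem:expansion} it suffices to treat $\|G\|_F^2$. Note also that $\mu/\nu\le\sqrt{nr}$, by Cauchy--Schwarz.

Let $z$ list the independent noise entries, scaled to unit variance, and write $\vect G=Fz$. Then $\|G\|_F^2=z\T\Omega z$ with $\Omega=F\T F$. By the covariance formula preceding \eqref{eq:mean}, the entries of the matrices $\Up\T\Nl U$ are uncorrelated with variance $\sigma^2/2$. Hence $FF\T=\frac{\sigma^2}2\Sigma\otimes I_{n-r}$. This matrix has the same nonzero eigenvalues as $\Omega$, so
\[
 \tr\Omega=\Big(1-\frac rn\Big)\mu=\mu+o(\nu),\qquad
 2\|\Omega\|_F^2=\Big(1-\frac rn\Big)\nu^2,\qquad
 \|\Omega\|=\frac{\sigma^2}{2L\lambda^2}\le\frac\nu{\sqrt n},
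\]
where the first relation uses $r^3\ll n$. For a standard Gaussian vector $g$, the variable $(g\T\Omega g-\tr\Omega)/\nu$ is a weighted sum of independent centered $\chi^2_1$ variables. Its variance tends to one and its largest weight tends to zero, so it converges to $\mathcal N(0,1)$ by Lyapunov's theorem. It remains to compare $z$ with $g$.

\medskip\noindent\textbf{The diagonal.}
Each $z_i$ multiplies a matrix of Frobenius norm $\sigma$ in a single layer, so $\Omega_{ii}\le\sigma^2\lmax^2\|\Sigma\|^2=2\kappa^2\|\Omega\|/L$. Every nonzero eigenvalue of $\Omega$ is at least $\|\Omega\|/\kappa^2$. Thus
\[
 \sum_i\Omega_{ii}^2\le\frac{2\kappa^2}L\|\Omega\|\tr\Omega\le\frac{2\kappa^4}L\|\Omega\|_F^2\ll\nu^2 .
\]
By Chebyshev's inequality, $\nu^{-1}\sum_i\Omega_{ii}(z_i^2-1)\to0$ in probability, and likewise for $g$.

\medskip\noindent\textbf{The off-diagonal.}
Let $q(z)=\nu^{-1}\sum_{i\ne j}\Omega_{ij}z_iz_j$, take $g$ independent of $z$, and replace the $z_i$ by the $g_i$ one at a time. At step $i$, the form is affine in the $i$th coordinate. Its intercept and slope are independent of $(z_i,g_i)$, and by Hoeffding's inequality the slope has third absolute moment $O(\|\Omega e_i\|^3/\nu^3)$. The first two moments of $z_i$ and $g_i$ agree. So for every smooth compactly supported $f$, Taylor's formula gives
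\[
 |\E f(q(z))-\E f(q(g))|\lesssim\|f'''\|_\infty\sum_i\frac{\|\Omega e_i\|^3}{\nu^3}
 \le\|f'''\|_\infty\frac{\|\Omega\|\,\|\Omega\|_F^2}{\nu^3}\to0 .
\]
Hence $(z\T\Omega z-\mu)/\nu$ converges in distribution to $\mathcal N(0,1)$. \qed

\subsection{Proof of Theorem~\ref{thm:ci}}\label{app:ci}
Let $V=\Uh_t$ and $\widehat M=L^{-1}\sum_l(\widehat R_t^{(l)})^2=V\T\Phi(P)V$. Rotating $V$ so that $K=U\T V\succeq0$ leaves the eigenvalues of $\widehat M$ unchanged. On the event \eqref{eq:good}, equations \eqref{eq:mean} and \eqref{eq:small} give
\[
 \widehat M=\frac1L\sum_lK\Rl K^2\Rl K+\frac{\sigma^2(r+1)}2I+V\T\Delta(P)V=M+O(\lambda^2a).
\]
By Weyl's inequality, each eigenvalue of $\widehat M$ is $1+O(a)$ times the corresponding eigenvalue of $M$. So $\widehat\nu/\nu=1+O(a)$ and $|\widehat\mu-\mu|/\nu\lesssim a\sqrt{nr}\to0$. Coverage follows from Theorem~\ref{thm:clt} and Slutsky's lemma. The length bound follows from $\|\Sigma\|_F\le\sqrt r/(L\lambda^2)$. \qed

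\begin{thebibliography}{99}

\bibitem[Agterberg(2026)]{agterberg}
J.~Agterberg. Statistically and computationally optimal estimation and inference of common subspaces. arXiv:2606.06483, 2026.

\bibitem[Arroyo et~al.(2021)]{arroyo}
J.~Arroyo, A.~Athreya, J.~Cape, G.~Chen, C.~E. Priebe and J.~T. Vogelstein. Inference for multiple heterogeneous networks with a common invariant subspace. \emph{J. Mach. Learn. Res.} 22, 2021.

\bibitem[Balakrishnan et~al.(2017)]{bwy}
S.~Balakrishnan, M.~J. Wainwright and B.~Yu. Statistical guarantees for the EM algorithm: from population to sample-based analysis. \emph{Ann. Statist.} 45, 2017.

\bibitem[Cai et~al.(2026)]{cai}
T.~Cai, A.~Chakraborty and S.~Kpotufe. The geometry of multitask learning: sharp rates for shared subspace estimation. arXiv:2610.40713, 2026.

\bibitem[de~Jong(1987)]{dejong}
P.~de~Jong. A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75, 1987.

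\bibitem[Han et~al.(2022)]{han}
R.~Han, R.~Willett and A.~R. Zhang. An optimal statistical and computational framework for generalized tensor estimation. \emph{Ann. Statist.} 50, 2022.

\bibitem[Hu et~al.(2026)]{hu}
Y.~Hu, X.~Han and Q.~Yang. Geometric fluctuations of the $\sin\Theta$ distance in high-dimensional principal subspace estimation. arXiv:2609.07751, 2026.

\bibitem[Lei and Lin(2023)]{lei}
J.~Lei and K.~Z. Lin. Bias-adjusted spectral clustering in multi-layer stochastic block models. \emph{J. Amer. Statist. Assoc.} 118, 2023.

\bibitem[Li et~al.(2021)]{li}
X.~Li, S.~Chen, Z.~Deng, Q.~Qu, Z.~Zhu and A.~M.-C. So. Weakly convex optimization over Stiefel manifold using Riemannian subgradient-type methods. \emph{SIAM J. Optim.} 31, 2021.

\bibitem[Luo et~al.(2021)]{luo}
Y.~Luo, G.~Raskutti, M.~Yuan and A.~R. Zhang. A sharp blockwise tensor perturbation bound for orthogonal iteration. \emph{J. Mach. Learn. Res.} 22, 2021.

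\bibitem[Mossel et~al.(2010)]{moo}
E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 2010.

\bibitem[Paul and Chen(2020)]{paul}
S.~Paul and Y.~Chen. Spectral and matrix factorization methods for consistent community detection in multi-layer networks. \emph{Ann. Statist.} 48, 2020.

\bibitem[Rotar'(1979)]{rotar}
V.~I. Rotar'. Limit theorems for polylinear forms. \emph{J. Multivariate Anal.} 9, 1979.

\bibitem[Song et~al.(2026)]{song}
X.~Song, Y.~Yang and C.~Ma. Bias-corrected subspace intersection: minimax-optimal shared subspace estimation in multi-view data. arXiv:2609.05617, 2026.

\bibitem[Stewart(1973)]{stewart}
G.~W. Stewart. Error and perturbation bounds for subspaces associated with certain eigenvalue problems. \emph{SIAM Rev.} 15, 1973.

\bibitem[Vershynin(2018)]{vershynin}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

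\bibitem[Vu and Lei(2013)]{vu}
V.~Q. Vu and J.~Lei. Minimax sparse principal subspace estimation in high dimensions. \emph{Ann. Statist.} 41, 2013.

\bibitem[Xia(2021)]{xia}
D.~Xia. Normal approximation and confidence region of singular subspaces. \emph{Electron. J. Stat.} 15, 2021.

\bibitem[Xie and Huang(2026)]{xie}
F.~Xie and H.-H. Huang. Subspace inference for multilayer latent space networks: intrinsic geometry and one-step estimator. arXiv:2611.26985, 2026.

\bibitem[Yu et~al.(2015)]{yws}
Y.~Yu, T.~Wang and R.~J. Samworth. A useful variant of the Davis--Kahan theorem for statisticians. \emph{Biometrika} 102, 2015.

\end{thebibliography}
\end{document}
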